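\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\GTOP}{\mathrm{G}/\mathrm{TOP}}

\begin{document}

\title{A short proof of the uniqueness of $\Z_2$-spheres in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Orson used modified surgery to show that a locally flat $2$-sphere in $\CP^2$ whose complement has fundamental group $\Z_2$ is determined, up to ambient isotopy, by its homology class. We give a short proof using classical surgery. It rests on two observations. First, the exterior is homotopy equivalent to $\RP^2$, and a congruence modulo $4$ leaves only one possibility for the homotopy class of the inclusion of its boundary. Second, the resulting homotopy equivalence between two exteriors has trivial normal invariant, because it extends to a self-map of $\CP^2$ that is homotopic to the identity.
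\end{abstract}

\maketitle

\section{Introduction}

Following~\cite{CO}, a \emph{$\Z_2$-sphere} is an oriented, locally flat $2$-sphere $F\subseteq\CP^2$ such that $\pi_1(\CP^2\setminus F)\cong\Z_2$. A nonsingular conic is an example.

\medbreak

The purpose of this article is to give a simpler proof of the main theorem of Conway and Orson~\cite[Theorem~1.1]{CO}.

\begin{theorem}\label{thm:Main}
If $F_0,F_1\subseteq\CP^2$ are $\Z_2$-spheres with $[F_0]=[F_1]\in H_2(\CP^2)$, then there is an ambient isotopy of $\CP^2$ that carries $F_0$ to $F_1$ as oriented spheres.
\end{theorem}

This was the last case needed to establish that, up to ambient isotopy, $\CP^2$ contains exactly five locally flat oriented spheres whose complements have abelian fundamental group, one in each of the degrees $0,\pm1,\pm2$; see~\cite[Theorem~1.2]{CO}. Our argument also covers the degrees $\pm1$ (Remark~\ref{rem:DegreeOne}).

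\subsection{Previous approaches to uniqueness}

The proof in~\cite{CO} uses Kreck's modified surgery~\cite{Kreck}. It first computes the equivariant intersection form of the exterior, by means of a signature formula for topological branched covers. It then shows that two exteriors are bordant over their normal $1$-type, using theorems of Bonahon and Boyer, a bordism calculation of Teichner, and the Kirby--Siebenmann invariant. Finally it analyses an obstruction in the monoid $\ell_5(\Z[\Z_2])$, using work of Crowley--Sixt~\cite{CS} and Conway--Orson--Powell~\cite{COP}. None of these ingredients is needed here.

Classical surgery was applied to knotted surfaces by Lawson~\cite{Lawson}, for projective planes in $S^4$, by Lee--Wilczy\'nski~\cite{LW90,LW93}, for spheres with finite cyclic knot group, and by Kim--Ruberman~\cite{KR}, for rim surgeries. The work closest to ours is that of Lee and Wilczy\'nski, who show that the pointed equivariant intersection form of the branched cover determines such a sphere up to homeomorphism of the ambient manifold. Conway~\cite[Lecture~2]{Conway} outlines their proof, and points out that Theorem~\ref{thm:Main} might be deduced from their result by identifying this pointed form. Conway and Kasprowski~\cite{CK} have since given more general criteria for extending a homeomorphism between the boundaries of two $4$-manifolds. These general theorems depend on a homotopy classification by way of Postnikov $2$-types, and on Novikov pinching to correct the normal invariant. We use neither the theorems nor these techniques.

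\subsection{The smooth category}

Miyazawa~\cite{Miyazawa} has constructed smoothly embedded, homologous $\Z_2$-spheres that are not smoothly isotopic, so any proof of Theorem~\ref{thm:Main} must use results specific to the topological category. In ours they are topological surgery (including the $s$-cobordism theorem) and the isotopy theorem of Perron and Quinn. Both are stated in Section~\ref{sec:Surgery}.

\subsection{Proof strategy}

The outline is the usual one, as in~\cite{LW93,Conway}: identify the tubular neighbourhoods, extend to a homotopy equivalence of the exteriors, and apply surgery. Our contribution is a direct treatment of the second and third steps.

The exterior of a $\Z_2$-sphere is homotopy equivalent to $\RP^2$, and the inclusion of its boundary $L(4,1)$ is surjective on $\pi_1$ and $\pi_3$. Any two maps $L(4,1)\to\RP^2$ with these properties are homotopic, essentially because $1\not\equiv-1\pmod 4$. Hence an identification of the tubular neighbourhoods of $F_0$ and $F_1$ extends to a map $\CP^2\to\CP^2$ that restricts to a homotopy equivalence $h$ of the exteriors. This self-map of $\CP^2$ is the identity on $H_2$, so it is homotopic to the identity and has trivial normal invariant. Since $\pi_3(\GTOP)=0$, the normal invariant of $h$ is trivial too. Since $L_5(\Z[\Z_2])=0$, the map $h$ is homotopic rel.\ boundary to a homeomorphism. As in~\cite{CO}, the theorem of Perron and Quinn then supplies the isotopy.

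\subsection*{Organisation}

Section~\ref{sec:Exterior} identifies the homotopy type of an exterior. Section~\ref{sec:Extension} constructs a homotopy equivalence between two exteriors with prescribed boundary values. Section~\ref{sec:Surgery} computes its normal invariant and proves Theorem~\ref{thm:Main}.

\subsection*{Conventions}

Manifolds and isotopies are topological, and $\Z_n:=\Z/n\Z$. (Co)homology has integer coefficients unless we indicate otherwise. We use without comment that a compact manifold has a collared boundary, is an ANR, and has the homotopy type of a finite complex.

\section{The homotopy type of the exterior}\label{sec:Exterior}

Fix a $\Z_2$-sphere $F$, and write $[F]=d[\CP^1]$. A locally flat surface in a $4$-manifold has a normal vector bundle~\cite[Section~9.3]{FQ}. Let $N\subseteq\CP^2$ be a closed normal disc bundle of $F$, and let $X:=\CP^2\setminus\operatorname{Int}N$ be the \emph{exterior}. It is a deformation retract of $\CP^2\setminus F$, so $\pi_1(X)=\Z_2$.

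Duality and excision give $H_k(X)\cong H^{4-k}(\CP^2,F)$. The restriction $H^2(\CP^2)\to H^2(F)$ is multiplication by $d$, so the exact sequence of the pair shows first that $\Z_2=H_1(X)\cong\Z/d\Z$, whence $d=\pm2$, and then that $H_k(X)=0$ for $k\geq2$. In particular
\begin{equation}\label{eq:Homology}
\chi(X)=1\qquad\text{and}\qquad H^3(X;\Z_2)=0.
\end{equation}

The bundle $N$ has Euler number $d^2=4$, so $\partial X$ is homeomorphic to $L(4,1)$. The map $\Z_4=\pi_1(\partial X)\to\pi_1(X)=\Z_2$ is surjective, since a meridian normally generates $\pi_1(X)$. Write $Y$ for the universal cover of $X$. Then $\partial Y$ is the connected double cover of $L(4,1)$, namely $\RP^3$.

\begin{proposition}\label{prop:RP2}
The exterior $X$ is homotopy equivalent to $\RP^2$.
\end{proposition}

\begin{proof}
As $Y$ is simply-connected and $\partial Y$ is nonempty and connected, we have $H_k(Y,\partial Y)=0$ for $k\leq1$. By duality and universal coefficients, $H_k(Y)=0$ for $k\geq3$ and $H_2(Y)$ is free. Since $\chi(Y)=2\chi(X)=2$, we obtain $\pi_2(X)\cong H_2(Y)\cong\Z$ and $Y\simeq S^2$. The nontrivial deck transformation $T$ has no fixed points, so it acts on $H_2(Y)$ by $-1$, by the Lefschetz fixed point theorem.

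Choose a map $r\colon\RP^2\to X$ that is an isomorphism on $\pi_1$. A lift $\widetilde r\colon S^2\to Y$ represents a class $n\in H_2(Y)\cong\Z$. Modifying $r$ on the $2$-cell by $\beta\in\pi_2(X)$ modifies $\widetilde r$ on both hemispheres. As the antipodal map of $S^2$ reverses orientation, this changes $n$ by $\beta-T\beta=2\beta$. We can therefore arrange that $n\in\{0,1\}$.

Suppose that $n=0$. The $3$-cell of $\RP^3$ is attached by the covering map $S^2\to\RP^2$, so $r$ extends over $\RP^3$. The generator of $H^1(X;\Z_2)$ pulls back to the generator of $H^1(\RP^3;\Z_2)$ and therefore has nonzero cube. This contradicts~\eqref{eq:Homology}. Thus $n=1$, so $\widetilde r$ is a homotopy equivalence, and by Whitehead's theorem so is $r$.
\end{proof}

\begin{proposition}\label{prop:Hopf}
The inclusion $\partial X\to X$ is surjective on $\pi_1$ and on $\pi_3$.
\end{proposition}

\begin{proof}
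We have already dealt with $\pi_1$. For $\pi_3$, let $\alpha\colon S^3\to\partial Y\subseteq Y$ be the universal covering of $\partial Y$ followed by the inclusion. Since $Y\simeq S^2$, it suffices to show that $\alpha$ has Hopf invariant $\pm1$. In other words, setting $C:=Y\cup_\alpha D^4$, we must show that the square of a generator of $H^2(C)$ generates $H^4(C)\cong\Z$.

In the exact sequence
\[
H^2(Y,\partial Y)\to H^2(Y)\to H^2(\RP^3)\to H^3(Y,\partial Y),
\]
the groups are $\Z,\Z,\Z_2$ and $0$ respectively, by duality. Hence a generator $u\in H^2(Y,\partial Y)$ maps to $2x$, where $x$ generates $H^2(Y)$. By duality again, $u\smile x$ generates $H^4(Y,\partial Y)$, and so $u^2=2(u\smile x)$ is twice a generator.

Regard $u$ as a class on $\widehat Y:=Y\cup\operatorname{cone}(\partial Y)$, and regard $x$ as a generator of $H^2(C)\cong H^2(Y)$. The identity of $Y$ and the cone on the covering $S^3\to\partial Y$ define a map $p\colon C\to\widehat Y$ with $p^*u=2x$. Since $H^3(Y)=H^4(Y)=0$, the map $p^*\colon H^4(\widehat Y)\to H^4(C)$ is identified with $H^3(\RP^3)\to H^3(S^3)$, which is multiplication by $\pm2$. Therefore $4x^2=p^*(u^2)$ is four times a generator of $H^4(C)$, and $x^2$ is a generator.
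\end{proof}

\section{A homotopy equivalence between sphere exteriors}\label{sec:Extension}

We now show that Proposition~\ref{prop:Hopf} determines the inclusion of the boundary up to homotopy. The counting argument is the one familiar from the homotopy classification of lens spaces; compare~\cite{Olum}.

Recall that the generator of $\pi_1(\RP^2)$ acts on the higher homotopy groups through the antipodal map of $S^2$. It therefore acts by $-1$ on $\pi_2(\RP^2)\cong\Z$. It acts trivially on $\pi_3(\RP^2)\cong\Z$, because composition with a degree $k$ self-map of $S^2$ multiplies Hopf invariants by $k^2$.

\begin{proposition}\label{prop:LensMaps}
Any two maps $a,b\colon L(4,1)\to\RP^2$ that are surjective on $\pi_1$ and on $\pi_3$ are homotopic.
\end{proposition}

\begin{proof}
Give $L:=L(4,1)$ its standard cell structure, with one cell in each dimension. Let $q\colon S^3\to L$ be the universal covering and let $t$ be the standard generator of $\pi_1(L)$. There is only one surjection $\Z_4\to\Z_2$, so after a homotopy $a$ and $b$ agree on the $1$-skeleton. The obstruction to making them agree on the $2$-skeleton lies in the twisted cohomology group $H^2(L;\pi_2(\RP^2))$. This is computed by setting $t=-1$ in the cochain complex
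\[
\Z\xrightarrow{\ t-1\ }\Z\xrightarrow{\ 1+t+t^2+t^3\ }\Z\xrightarrow{\ t-1\ }\Z.
\]
The last map is then injective, so the group vanishes.

Thus, up to homotopy, $b$ is obtained by modifying $a$ on the $3$-cell by some $\delta\in\pi_3(\RP^2)$. This cell has four lifts to $S^3$, which are permuted by orientation-preserving deck transformations. Consequently
\[
[b\circ q]-[a\circ q]=(1+t+t^2+t^3)\,\delta=4\delta\in\pi_3(\RP^2)\cong\Z.
\]
Since $[q]$ generates $\pi_3(L)$, the hypothesis says that each term on the left is $\pm1$. This forces $\delta=0$, and so $a\simeq b$.
\end{proof}

\begin{corollary}\label{cor:Extension}
If $X_0$ and $X_1$ are exteriors of $\Z_2$-spheres, then every homeomorphism $f\colon\partial X_0\to\partial X_1$ extends to a homotopy equivalence $h\colon X_0\to X_1$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:RP2} there is a homotopy equivalence $h\colon X_0\to X_1$. By Proposition~\ref{prop:Hopf}, applied to $X_0$ and to $X_1$ respectively, the two maps
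\[
h|_{\partial X_0},\ f\colon\ L(4,1)\cong\partial X_0\longrightarrow X_1\simeq\RP^2
\]
are surjective on $\pi_1$ and on $\pi_3$. They are therefore homotopic, by Proposition~\ref{prop:LensMaps}. The homotopy extension property lets us deform $h$ so that $h|_{\partial X_0}=f$.
\end{proof}

Since the inclusions of the boundaries are cofibrations, such an $h$ is automatically a homotopy equivalence rel.\ boundary~\cite[Proposition~0.19]{Hatcher}.

\section{Classical surgery}\label{sec:Surgery}

In Section~\ref{sub:Normal} we choose the boundary values of $h$ and show that its normal invariant vanishes. In Section~\ref{sub:Isotopy} we deduce the main theorem.

\subsection{The normal invariant}\label{sub:Normal}

Let $h\colon M'\to M$ be a homotopy equivalence of compact $4$-manifolds that restricts to a homeomorphism of the (possibly empty) boundaries. Its \emph{normal invariant} is a class
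\[
\eta(h)\in[M/\partial M,\GTOP]
\]
that depends only on the homotopy class of $h$ rel.\ boundary, and that is trivial if $h$ is a homeomorphism; see~\cite[Chapter~10]{Wall} and~\cite[Section~11.3]{FQ}. For closed $M$, the target is read as $[M,\GTOP]$. We need two standard facts.

\begin{itemize}[leftmargin=*]
\item The odd homotopy groups of $\GTOP$ vanish~\cite{KS}. We only use that $\pi_3(\GTOP)=0$, and that $\GTOP$ is simply-connected, so that basepoints can be ignored.

\item Suppose that $h$ is extended to a homotopy equivalence $h\cup g\colon M'\cup_\partial N'\to M\cup_\partial N$ of closed manifolds by a homeomorphism $g\colon N'\to N$. If $c\colon M\cup_\partial N\to M/\partial M$ is the map that collapses $N$, then
\begin{equation}\label{eq:Collapse}
\eta(h\cup g)=c^*\eta(h).
\end{equation}
This is a consequence of the definition. The class $\eta(h)$ classifies the difference $(h^{-1})^*\nu_{M'}-\nu_M$ of stable normal bundles, together with the fibre homotopy trivialisation induced by $h$. These data are canonically trivial where the map is a homeomorphism, and the data for $h\cup g$ are those for $h$, extended trivially over $N$.
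\end{itemize}

Now let $F_0$ and $F_1$ be homologous $\Z_2$-spheres, with normal disc bundles $N_i$ and exteriors $X_i$. Both oriented bundles have Euler number $4$, so there is a bundle isomorphism $g\colon N_0\to N_1$ covering an orientation-preserving homeomorphism $F_0\to F_1$. By Corollary~\ref{cor:Extension}, its restriction to the boundary extends to a homotopy equivalence $h\colon X_0\to X_1$.

\begin{proposition}\label{prop:Normal}
The map $h\cup g\colon\CP^2\to\CP^2$ is homotopic to the identity, and the normal invariant $\eta(h)$ is trivial.
\end{proposition}

\begin{proof}
The map $h\cup g$ sends the nonzero class $[F_0]$ to $[F_1]=[F_0]$. It thus induces the identity on $H_2(\CP^2)\cong\Z$, and hence on $H^2(\CP^2)$. So, as a map into $\CP^\infty=K(\Z,2)$, it is homotopic to the inclusion. By cellular approximation, the homotopy can be pushed rel.\ its ends into the $5$-skeleton of $\CP^\infty$, which is $\CP^2$. This proves the first assertion.

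It follows from~\eqref{eq:Collapse} that $c^*\eta(h)=\eta(h\cup g)$ is trivial. The cofibration $N_1\to\CP^2\xrightarrow{c}X_1/\partial X_1$ gives an exact sequence of pointed sets
\[
[\Sigma N_1,\GTOP]\to[X_1/\partial X_1,\GTOP]\xrightarrow{\ c^*\ }[\CP^2,\GTOP].
\]
Since $N_1\simeq S^2$, the first term is $\pi_3(\GTOP)=0$. Hence $\eta(h)$ is trivial.
\end{proof}

\subsection{The homeomorphism and the isotopy}\label{sub:Isotopy}

We state the two general results that finish the argument.

\begin{itemize}[leftmargin=*]
\item \emph{Topological surgery.} For a compact, connected, oriented $4$-manifold $M$ with finite fundamental group $\pi$, the surgery sequence
\[
L_5^s(\Z[\pi])\to\mathcal S^s(M,\partial M)\xrightarrow{\ \eta\ }[M/\partial M,\GTOP]
\]
is exact~\cite[Theorem~11.3A]{FQ}. Elements of the structure set $\mathcal S^s(M,\partial M)$ are represented by simple homotopy equivalences $M'\to M$ that restrict to homeomorphisms of the boundaries. By the $s$-cobordism theorem~\cite[Theorem~7.1A]{FQ}, such a map represents the trivial element exactly when it is homotopic rel.\ boundary to a homeomorphism. For $\pi=\Z_2$, the Whitehead group vanishes~\cite{Higman}, so every homotopy equivalence is simple, and $L_5^s(\Z[\Z_2])=0$ by~\cite[Theorem~13A.1]{Wall}.

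\item \emph{The Perron--Quinn theorem.} An orientation-preserving self-homeomorphism of a closed, simply-connected $4$-manifold that induces the identity on $H_2$ is isotopic to the identity. See~\cite{Perron} and~\cite[Theorem~1.1]{Quinn}, the latter with the correction in~\cite{GGHKP}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $g$ and $h$ be as in Section~\ref{sub:Normal}. By Proposition~\ref{prop:Normal}, the normal invariant of $h$ is trivial. Since $\pi_1(X_1)=\Z_2$, the surgery sequence shows that $h$ is homotopic rel.\ boundary to a homeomorphism $h'\colon X_0\to X_1$. Then $\Phi:=h'\cup g$ is a homeomorphism of $\CP^2$ that carries $F_0$ to $F_1$, respecting their orientations. It is homotopic to $h\cup g$, and hence to the identity by Proposition~\ref{prop:Normal}. By the Perron--Quinn theorem, $\Phi$ is isotopic to the identity.
\end{proof}

\begin{remark}\label{rem:DegreeOne}
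For a sphere of degree $\pm1$ whose complement has abelian fundamental group, the calculation at the start of Section~\ref{sec:Exterior} shows that the exterior is acyclic and simply-connected, hence contractible. The analogue of Corollary~\ref{cor:Extension} is then immediate. As $L_5(\Z)=0$, the argument of this section applies, with Euler number $1$ in place of $4$. This recovers the uniqueness of such spheres, which is due to Lee and Wilczy\'nski~\cite{LW90,LW93}.
\end{remark}

\end{document}
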